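\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dkl}{D_{\mathrm{KL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\title{Exact Sampling of Reactive Trajectories\\ from an Approximate Committor}
\author{Claude}
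\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rare transitions in molecular systems are often studied by approximating the committor function and using the approximation to generate reactive trajectories, which then inherit its errors. We show that, for the overdamped Langevin dynamics, any smooth approximation $f$ with finite energy and the right boundary values can be used to generate independent reactive trajectories with exactly the right distribution. The method is a rejection sampler. Each trial draws one point from the Boltzmann distribution weighted by $|\nabla f|^2$ and runs two trajectory segments from it. The trial is accepted with probability exactly $\nu/\En(f)$, where $\nu$ is the reaction rate and $\En(f)$ is the Dirichlet form that variational methods minimize. No constant depending on the dimension, the temperature, or the potential appears. The rejection probability equals the squared relative error of $f$ in the energy norm, so the sampler also provides an \emph{a posteriori} error estimate for the committor and a rate estimator with an explicit variance bound. We extend the method to reversible Markov chains and to the underdamped Langevin dynamics.
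\end{abstract}

\section{Introduction}

The mechanism of a chemical reaction or a conformational change is contained in the short pieces of trajectory along which the system leaves one long-lived state and enters another. These \emph{reactive trajectories} are usually too rare to be collected by direct simulation. Transition path sampling~\cite{BCDG} explores them by a Markov chain on paths, and splitting methods~\cite{CG} build them from branching fragments. Transition path theory~\cite{EV} describes their distribution in terms of one function, the committor, and much recent effort has gone into approximating that function in high dimension. One would like to know what an approximate committor is worth. Can it deliver the true reactive trajectories and the true rate, at what cost, and how can its error be measured?

We answer these questions for the overdamped Langevin dynamics
\begin{equation}\label{eq:langevin}
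  \dd X_t=-\nabla U(X_t)\,\dd t+\sqrt{2\eps}\,\dd W_t ,
\end{equation}
with Boltzmann distribution $\rho$, reagent set $A$, and product set $B$. The committor $q(x)$ is the probability of reaching $B$ before $A$ from $x$. Lu and Nolen~\cite{LN} proved that reactive trajectories solve~\eqref{eq:langevin} with the additional singular drift $2\eps\nabla\log q$. Earle and Van Koten~\cite{EVK} replaced $q$ in this drift by an approximation, found a computable formula for the resulting change of measure, and proposed to train the approximation by minimizing the relative entropy. To correct the remaining bias, or to estimate the relative entropy itself, their method needs an exponential average up to an unbounded stopping time. They leave open whether this average has finite variance, and they ask how the relative entropy compares with other losses.

The most common other loss is the Dirichlet form, or Ritz functional,
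\begin{equation}\label{eq:energy}
  \En(f)=\eps\int_{\Real^d\setminus(A\cup B)}|\nabla f|^2\,\dd\rho .
\end{equation}
Among functions equal to $0$ on $\partial A$ and $1$ on $\partial B$, it is minimized by $q$, and its minimum is the reaction rate $\nu$. Our main result, Theorem~\ref{thm:main}, turns this variational principle into a sampling algorithm. Given any such $f$, Algorithm~\ref{alg:main} either rejects or returns a path. The returned path has exactly the distribution of a reactive trajectory, and
\begin{equation}\label{eq:headline}
  \Prob[\text{accept}]=\frac{\nu}{\En(f)}=1-\frac{\En(f-q)}{\En(f)} .
\end{equation}
Thus, if $\En(f)$ overestimates the rate by a factor $\kappa$, an exact sample costs $\kappa$ trials on average, however rare the reaction and however large the dimension. The algorithm does not use $q$, $\nu$, any normalizing constant, or second derivatives of $f$. Its trajectories start away from $\partial A$ and $\partial B$, which need not be flat or even smooth.

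The proof combines two ideas. First, the martingale part $M$ of $f(X_t)$, evaluated on a path and on its reversal, determines the increment of $f$. This is the decomposition of Lyons and Zheng~\cite{LZ}, and it shows that $M$ cannot be small in both directions along a reactive trajectory. Second, we show how to sample excursions of $X_t$ with weight exactly $M^2$, by switching on a bias at a random time. The likelihood ratio of a change of drift at a uniformly distributed time is the Shiryaev--Roberts statistic of change-point detection~\cite{Shi}. We choose the bias so that this statistic equals $M^2$.

We compare the result with three lines of work. First, control methods~\cite{EVK,YSBC,HJSSW,DHZVD} add an approximation of the drift $2\eps\nabla\log q$, or of a regularized version of it. The resulting paths are biased unless they are reweighted. For the singular drift, no guarantee like~\eqref{eq:headline} is possible: the variance of the weights can diverge while $\En(f)\to\nu$; see Remark~\ref{rem:drift}. On the other hand, some control methods apply to nonreversible dynamics, which we treat only in the underdamped case.

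Second, the closest algorithms are shooting methods. Hummer~\cite{Hum} showed how to recover the transition path ensemble and the rate by shooting two unbiased trajectories from equilibrium points and weighting the resulting paths. Recent variants remove rejections or correlations between paths~\cite{LBC,HFBDC,NFCD}. Our sampler also shoots in two directions, but one of the two segments is biased. This is what makes the weights bounded. We know of no earlier method that returns independent, unweighted, exact reactive trajectories from an arbitrary approximate committor with a cost determined by its variational error.

Third, variational methods~\cite{KLY,LLR,RMV,KTP} minimize~\eqref{eq:energy} over neural networks. The distribution proportional to $|\nabla f|^2\rho$, from which we start our trajectories, is already sampled for this purpose by Kang, Trizio, and Parrinello~\cite{KTP}. The error $\En(f-q)=\En(f)-\nu$ is hard to assess because $\nu$ is unknown. Petersen, Lichtinger, and Covino~\cite{PLC} estimate it from equilibrium data and obtain lower bounds, and they point out that these do not certify accuracy. By~\eqref{eq:headline}, the relative error is the probability of an event that one can simulate, so it has exact two-sided confidence intervals.

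Our results have limits. We take as given the ability to sample the distribution proportional to $|\nabla f|^2\rho$, and an absolute rate also requires its normalizing constant. These are problems of equilibrium statistical mechanics, and they can be hard. We do not claim that a good $f$ is always easy to find, although Section~\ref{sec:example} gives a class of systems for which an explicit one works in every dimension and at every temperature. We do not analyze the time discretization of Algorithm~\ref{alg:main}. Instead, we give a version that is exact for any reversible Markov chain, including Metropolis-adjusted discretizations of~\eqref{eq:langevin}. We report no numerical experiments.

\medskip
\noindent\emph{Outline.} Section~\ref{sec:tpt} describes reactive trajectories in terms of excursions. Section~\ref{sec:sampler} constructs the sampler and proves~\eqref{eq:headline}. Section~\ref{sec:applications} gives applications to error estimation, relative entropy, and training, and bounds the running time. Section~\ref{sec:other} treats Markov chains and the underdamped dynamics, and shows that a cost linear in $\kappa$ is unavoidable for black-box methods. Section~\ref{sec:example} contains the high-dimensional example.

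\section{A Review of Transition Paths and Excursions}\label{sec:tpt}

Let $\rho(\dd x)=Z^{-1}e^{-U(x)/\eps}\,\dd x$, let $L=-\nabla U\cdot\nabla+\eps\nabla^2$ be the generator of~\eqref{eq:langevin}, where $\nabla^2$ is the Laplacian, and let $\T=\Real^d\setminus(A\cup B)$. We write $\Prob_x$ and $\E_x$ for the dynamics started at $x$, and $\tau$ for the hitting time of $A\cup B$.

\begin{assumption}\label{asm:basic}
The potential $U$ is smooth, $Z<\infty$, and~\eqref{eq:langevin} is nonexplosive and ergodic. The sets $A$ and $B$ are closed, disjoint, and have nonempty interiors.
\end{assumption}

This assumption is in force whenever we discuss~\eqref{eq:langevin}. Let $(X_t)_{t\in\Real}$ be the stationary solution. It is reversible, and it visits both $A$ and $B$ at arbitrarily large positive and negative times. The set $\{t:X_t\in\T\}$ is therefore a countable union of bounded open intervals. On the closure of each interval, $X$ traces an \emph{excursion}: a continuous path $\omega:[0,\zeta]\to\Real^d$ that lies in $\T$ except at its endpoints, which lie in $\partial A\cup\partial B$. We write $\hat\omega_t=\omega_{\zeta-t}$ for the reversed path. The \emph{excursion measure} $\N$ is defined by
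\[
  \N[F]=\E\Big[\sum F(\omega)\Big],
\]
where the sum runs over the excursions that begin during $[0,1)$. Its total mass may be infinite.

The reactive trajectories are the excursions from $A$ to $B$. If $\mathcal R$ is the set of these, the reaction rate and the distribution of reactive trajectories are
\[
  \nu=\N[\mathcal R]>0,\qquad \Q=\nu^{-1}\,\N[\,\cdot\cap\mathcal R].
\]
By the ergodic theorem, $\nu$ is the number of reactions per unit time along a long trajectory, and $\Q$ is the limit of the empirical distribution of its reactive pieces~\cite{EV,LN}. We will see that $\nu<\infty$ whenever a trial function exists in the following sense.

\begin{definition}
A \emph{trial function} is a function $f\in C^2(\Real^d)$ with $f=0$ on $\partial A$, $f=1$ on $\partial B$, and $\En(f)<\infty$. We write $\kappa=\kappa(f)=\En(f)/\nu$.
\end{definition}

Only the values of $f$ on $\overline\T$ matter. We have $\En(f)>0$, since $f$ changes along a reactive trajectory. The next assumption is needed only for statements that involve the committor.

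\begin{assumption}\label{asm:smooth}
The sets $A$ and $B$ are closures of open sets with smooth boundaries, and $\nu<\infty$.
\end{assumption}

Under Assumption~\ref{asm:smooth}, elliptic regularity shows that $q|_{\overline\T}$ extends to a smooth function on $\Real^d$, and $Lq=0$ in $\T$. It is classical that this extension is a trial function with $\En(q)=\nu$~\cite{EV,LN}. Remark~\ref{rem:q} confirms this without any condition at infinity.

The following form of Campbell's formula underlies two-way shooting. Given $x\in\T$, let $X^-$ and $X^+$ be independent solutions of~\eqref{eq:langevin} started at $x$ and stopped when they hit $A\cup B$, at times $\tau^-$ and $\tau^+$. These times are almost surely finite for $\rho$-almost every $x$. Let $X^-\oplus X^+$ be the excursion that follows $X^-$ backwards and then follows $X^+$.

\begin{lemma}\label{lem:campbell}
For every measurable $F\ge0$,
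\begin{equation}\label{eq:campbell}
  \N\Big[\int_0^\zeta F(\omega,s)\,\dd s\Big]=\int_\T\E_x\big[F(X^-\oplus X^+,\tau^-)\big]\,\rho(\dd x).
\end{equation}
Moreover, $\N$ is invariant under $\omega\mapsto\hat\omega$.
\end{lemma}

\begin{proof}
If $X_t\in\T$, let $\omega^t$ be the excursion in progress at time $t$, let $b_t$ be the time at which it began, and put $h(t)=F(\omega^t,t-b_t)$. Otherwise put $h(t)=0$. By stationarity, the left side of~\eqref{eq:campbell} is
\[
  \sum_{j\in\mathbb Z}\E\int_j^{j+1}h(t)\one_{\{0\le b_t<1\}}\,\dd t
  =\sum_{j\in\mathbb Z}\E\int_0^1h(t)\one_{\{-j\le b_t<1-j\}}\,\dd t=\E[h(0)].
\]
Given $X_0=x$, the processes $(X_{-t})_{t\ge0}$ and $(X_t)_{t\ge0}$ are independent solutions started at $x$, by the Markov property and reversibility. This proves~\eqref{eq:campbell}. For the last claim, take $F(\omega,s)=H(\omega)/\zeta$ and exchange $X^-$ with $X^+$.
\end{proof}

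\section{A Rejection Sampler for Reactive Trajectories}\label{sec:sampler}

For $f\in C^2(\Real^d)$ and a continuous path $\omega:[0,\zeta]\to\Real^d$, define
\[
  M_t=f(\omega_t)-f(\omega_0)-\int_0^tLf(\omega_s)\,\dd s,\qquad
  V_t=2\eps\int_0^t|\nabla f(\omega_s)|^2\,\dd s .
\]
Under $\Prob_x$, It\^o's formula gives $\dd M_t=\sqrt{2\eps}\,\nabla f(X_t)\cdot\dd W_t$, so $M$ is a continuous local martingale with quadratic variation $V$. By Lemma~\ref{lem:campbell}, $\N[V_\zeta]=2\En(f)$. Put
\[
  \Delta=f(\omega_\zeta)-f(\omega_0),\qquad I=\int_0^\zeta Lf(\omega_s)\,\dd s .
\]
Reversal changes the sign of $\Delta$ and preserves $I$, so
\begin{equation}\label{eq:reversal}
  M_\zeta(\omega)=\Delta-I,\qquad M_\zeta(\hat\omega)=-\Delta-I .
\end{equation}
If $f$ is a trial function and $\omega$ is an excursion, then $\Delta=1$ on $\mathcal R$, $\Delta=-1$ on the reversal of $\mathcal R$, and $\Delta=0$ otherwise.

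\begin{algorithm}[One trial]\label{alg:main}\leavevmode
\begin{enumerate}
\item Draw $x$ from
\[
  \mu_f(\dd x)=\frac{\eps}{\En(f)}\,|\nabla f(x)|^2\,\one_\T(x)\,\rho(\dd x).
\]
\item Solve~\eqref{eq:langevin} with $X_0=x$ up to the time $\sigma$ at which $X$ hits $A\cup B$. Set
\[
  m=2\big(f(x)-f(X_\sigma)\big)+\sqrt{2\eps}\int_0^\sigma\nabla f(X_t)\cdot\dd W_t .
\]
\item With an independent Brownian motion $W'$ and $(Y_0,M_0)=(x,m)$, solve
\begin{equation}\label{eq:biased}
\begin{aligned}
  \dd Y_t&=-\nabla U(Y_t)\,\dd t+\frac{4\eps}{M_t}\nabla f(Y_t)\,\dd t+\sqrt{2\eps}\,\dd W'_t,\\
  \dd M_t&=\frac{4\eps}{M_t}|\nabla f(Y_t)|^2\,\dd t+\sqrt{2\eps}\,\nabla f(Y_t)\cdot\dd W'_t
\end{aligned}
\end{equation}
up to the time $\tau$ at which $Y$ hits $A\cup B$. The \emph{proposal} $\omega$ follows $X$ backwards and then follows $Y$.
\item Set $\Delta=f(Y_\tau)-f(X_\sigma)$ and $I=\Delta-M_\tau$. If $\Delta=0$, set $a=0$. Otherwise set $a=1/(1+I^2)$. Accept with probability $a$. On acceptance, return $\omega$ if $\Delta=1$ and $\hat\omega$ if $\Delta=-1$.
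\end{enumerate}
\end{algorithm}

The notation is consistent. By~\eqref{eq:reversal} applied to the first segment, $m=M_\sigma(\omega)$. By It\^o's formula, the variable $M_t$ in~\eqref{eq:biased} equals $M_{\sigma+t}(\omega)$. Steps 1--3 make sense for any $f\in C^2(\Real^d)$ with $0<\En(f)<\infty$, and we first analyze them without boundary conditions. We need two technical lemmas, which are proved in Appendix~\ref{apx:sampler}.

\begin{lemma}\label{lem:prelim}
Let $f\in C^2(\Real^d)$ with $\En(f)<\infty$. Then
\begin{enumerate}
\item[(a)] $\E_x[V_\tau]<\infty$ for $\rho$-almost every $x\in\T$;
\item[(b)] $\N[M_\zeta^2]\le2\En(f)$;
\item[(c)] $\int_0^\zeta\one_{\{M_s=0\}}\,\dd V_s=0$ for $\N$-almost every $\omega$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:girsanov}
Let $m\ne0$, and let $x\in\T$ satisfy $\Prob_x[\tau<\infty]=1$ and $\E_x[V_\tau]<\infty$. Almost surely, the solution of~\eqref{eq:biased} reaches $A\cup B$ in finite time, before it explodes and before $M$ vanishes. The law of $Y$ up to that time has density
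\[
  G=\Big(\frac{M_\tau}{m}\Big)^2\exp\Big(-\int_0^\tau\frac{\dd V_t}{M_t^2}\Big)\,\one_{\{M_t\ne0\text{ for all }t\le\tau\}}
\]
with respect to $\Prob_x$. In this formula, $M$ is the martingale above, shifted to start at $m$.
\end{lemma}

The same excursion can be proposed from any of its points. When we integrate the density $G$ over all of these starting points, we obtain an exact differential. This is the reason for the choice of bias in~\eqref{eq:biased}.

\begin{proposition}\label{prop:proposal}
Let $f\in C^2(\Real^d)$ with $0<\En(f)<\infty$. Steps 1--3 of Algorithm~\ref{alg:main} are almost surely well defined and terminate. The proposal has the law
\[
  \frac{M_\zeta(\omega)^2}{2\En(f)}\,\N(\dd\omega).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:campbell} and Lemma~\ref{lem:prelim}(c),
\[
  2\En(f)\,\Prob[m=0]=\N\Big[\int_0^\zeta\one_{\{M_s=0\}}\,\dd V_s\Big]=0 .
\]
With Lemma~\ref{lem:prelim}(a), this shows that Lemma~\ref{lem:girsanov} applies almost surely. For an excursion $\omega$ and $0<s<\zeta$, put
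\[
  J(s)=\int_s^\zeta\frac{\dd V_t}{M_t^2},\qquad G(\omega,s)=\frac{M_\zeta^2}{M_s^2}\,e^{-J(s)}
\]
if $M$ has no zero in $[s,\zeta]$, and put $G(\omega,s)=0$ otherwise. For $F\ge0$, Lemma~\ref{lem:girsanov} and~\eqref{eq:campbell} give
\begin{equation}\label{eq:mixture}
\begin{aligned}
  2\En(f)\,\E[F(\omega)]
  &=\int_\T2\eps|\nabla f(x)|^2\,\E_x\big[F(X^-\oplus X^+)\,G(X^-\oplus X^+,\tau^-)\big]\,\rho(\dd x)\\
  &=\N\Big[F(\omega)\int_0^\zeta G(\omega,s)\,\dd V_s\Big].
\end{aligned}
\end{equation}
If $M_\zeta=0$, the inner integral vanishes. Otherwise, let $\ell<\zeta$ be the last zero of $M$, which exists because $M_0=0$. On $(\ell,\zeta)$ we have $G(\omega,s)\,\dd V_s=M_\zeta^2\,\dd(e^{-J(s)})$, so the inner integral equals $M_\zeta^2(1-e^{-J(\ell+)})$. In both cases,
\begin{equation}\label{eq:telescoping}
  \int_0^\zeta G(\omega,s)\,\dd V_s\le M_\zeta^2 .
\end{equation}
Now take $F=1$ in~\eqref{eq:mixture} and use Lemma~\ref{lem:prelim}(b):
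\[
  2\En(f)=\N\Big[\int_0^\zeta G(\omega,s)\,\dd V_s\Big]\le\N[M_\zeta^2]\le2\En(f)<\infty .
\]
Hence equality holds in~\eqref{eq:telescoping} for $\N$-almost every $\omega$, and~\eqref{eq:mixture} is the claim.
\end{proof}

In particular,
\begin{equation}\label{eq:isometry}
  \N[M_\zeta^2]=2\En(f)\quad\text{for every $f\in C^2(\Real^d)$ with $\En(f)<\infty$},
\end{equation}
where the case $\En(f)=0$ is covered by Lemma~\ref{lem:prelim}(b). We now use the symmetry of $\N$ to remove the weight $M_\zeta^2$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm:basic} hold, and let $f$ be a trial function. Then
\begin{equation}\label{eq:pythagoras}
  \En(f)=\nu+\tfrac12\N[I^2].
\end{equation}
A trial of Algorithm~\ref{alg:main} is accepted with probability exactly $\nu/\En(f)=1/\kappa$. Given acceptance, the returned path has exactly the law $\Q$. If Assumption~\ref{asm:smooth} also holds, the rejection probability equals $\En(f-q)/\En(f)$.
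\end{theorem}

\begin{proof}
Let $H\ge0$ satisfy $H(\hat\omega)=H(\omega)$. Since $\N$ is invariant under reversal, \eqref{eq:reversal} gives
\[
  \N[M_\zeta^2H]=\tfrac12\N\big[\big((\Delta-I)^2+(\Delta+I)^2\big)H\big]=\N[(\Delta^2+I^2)H].
\]
By Proposition~\ref{prop:proposal}, the proposal therefore satisfies
\begin{equation}\label{eq:symmetric}
  \E[H(\omega)]=\frac{\N[(\Delta^2+I^2)H]}{2\En(f)} .
\end{equation}
Since $\N[\Delta^2]=2\nu$, the choice $H=1$ proves~\eqref{eq:pythagoras}. In particular, $\nu<\infty$.

When $\Delta\ne0$, let $\vec\omega$ be whichever of $\omega$ and $\hat\omega$ runs from $A$ to $B$. For $F\ge0$, the function $H=aF(\vec\omega)$, taken to be zero when $\Delta=0$, is invariant under reversal. Also $(\Delta^2+I^2)a=\Delta^2$. Thus
\[
  \E\big[F(\vec\omega);\text{ accept}\big]=\frac{\N[\Delta^2F(\vec\omega)]}{2\En(f)}=\frac{\nu}{\En(f)}\,\Q[F],
\]
which gives both the acceptance probability and the law of the output.

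Finally, $f-q$ vanishes on $\partial A\cup\partial B$, and $L(f-q)=Lf$ in $\T$. The functional $M_\zeta$ associated with $f-q$ is therefore $-I$. By~\eqref{eq:isometry}, $\N[I^2]=2\En(f-q)$, and the last claim follows from~\eqref{eq:pythagoras}.
\end{proof}

\begin{remark}[The Exact Committor]
If $f=q$, every trial is accepted. When the first segment ends in $A$, we have $M_t=q(Y_t)$, and the bias on the second segment is $4\eps\nabla\log q$. This is \emph{twice} the drift of the transition path equation. The extra factor compensates for the way in which the starting point was chosen.
\end{remark}

\begin{remark}[Inexact Starting Points]
Suppose that Step 1 samples a distribution within total variation distance $\delta<1/\kappa$ of $\mu_f$, and count a trial that is undefined or does not terminate as rejected. The probability of any event changes by at most $\delta$. Conditioning on an event of probability $1/\kappa$ then shows that the output is within distance $2\kappa\delta$ of $\Q$.
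\end{remark}

\section{Applications of the Sampler}\label{sec:applications}

We draw four consequences from Theorem~\ref{thm:main}. Throughout this section, $f$ is a trial function, and Assumption~\ref{asm:smooth} holds wherever $q$ appears.

\subsection{Error Estimation: Rates and Certificates}

Let $\bar a$ be the average of the numbers $a$ computed in $n$ independent trials.

\begin{corollary}\label{cor:rate}
The estimator $\hat\nu=\En(f)\,\bar a$ of the rate is unbiased, and for $0<\delta<1$,
\[
  \frac{\operatorname{var}(\hat\nu)}{\nu^2}\le\frac{\kappa-1}{n},\qquad
  \Prob\big[|\hat\nu-\nu|\ge\delta\nu\big]\le2\exp\Big(-\frac{n\delta^2}{3\kappa}\Big).
\]
The number of rejected trials is binomial with parameters $n$ and $\En(f-q)/\En(f)$.
\end{corollary}

\begin{proof}
Each $a$ lies in $[0,1]$ and has mean $1/\kappa$, so its variance is at most $\kappa^{-1}(1-\kappa^{-1})$. The tail estimate is the multiplicative Chernoff bound. The last claim follows from Theorem~\ref{thm:main}.
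\end{proof}

For example, if a run of $300$ trials contains no rejection, then $\En(f-q)\le0.01\,\En(f)$ at confidence level $95\%$. This certificate is global. If $f$ misrepresents a reaction channel, that channel is still sampled with its correct weight, and the error is still counted. Neither the certificate nor the sampler requires the value of $\En(f)$. Only $\hat\nu$ does.

\subsection{Relative Entropy}

The Dirichlet form also controls the error in path space before any rejection takes place. Let $\Prob_f$ be the law of the proposal, reversed when it runs from $B$ to $A$.

\begin{corollary}
We have $\|\Prob_f-\Q\|_{\mathrm{TV}}\le1-1/\kappa$ and
\[
  \dkl(\Q\,\|\,\Prob_f)=\log\kappa-\Q[\log(1+I^2)]\le\log\frac{\En(f)}{\nu} .
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:symmetric}, the restriction of $\Prob_f$ to $\mathcal R$ is $\kappa^{-1}(1+I^2)\,\Q$. Both claims follow.
\end{proof}

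\begin{remark}[Comparison with the Singular Drift]\label{rem:drift}
No such bound holds for the law $\widetilde\Prob_f$ of the process with drift $2\eps\nabla\log f$. Take $d=1$, $\eps=1$, $\T=(0,1)$, and $U=0$ on $[0,1]$, so that $q(x)=x$. Fix a nonzero $\chi\in C_c^\infty((1,2))$, and let
\[
  f(x)=xe^{w(x)},\qquad w(x)=\delta\,\chi(x/\delta)\sin(\delta^{-9/4}x).
\]
Then $(f-q)'=O(\delta^{-1/4})$, with support in $[\delta,2\delta]$, so $\kappa=1+O(\delta^{1/2})$. By~\eqref{eq:campbell}, the expected occupation density of a reactive trajectory is $x(1-x)$. Girsanov's theorem therefore gives
\[
  \dkl(\Q\,\|\,\widetilde\Prob_f)=\int_0^1x(1-x)\,w'(x)^2\,\dd x\ge c\,\delta^{-1/2}
\]
for small $\delta$. By Jensen's inequality, the second moment of the importance weight $\dd\Q/\dd\widetilde\Prob_f$ is at least $\exp(c\,\delta^{-1/2})$. For the same $f$, the acceptance probability of Algorithm~\ref{alg:main} tends to one.
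\end{remark}

\subsection{Training On the Fly: Improving the Committor without Biasing the Paths}

By Theorem~\ref{thm:main}, minimizing the Dirichlet form is the same as maximizing the acceptance probability. One may do this while sampling, and the trials themselves provide gradients. For $g\in C^2(\Real^d)$, write $I^g=\int_0^\zeta Lg(\omega_s)\,\dd s$.

\begin{proposition}\label{prop:training}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that the trial function used in each trial is chosen measurably from the earlier trials, and that almost surely infinitely many trials are accepted. Then the returned paths are independent with law $\Q$.
\item[(b)] Let $g\in C^2(\Real^d)$ vanish on $\partial A\cup\partial B$, with $\En(g)<\infty$. Evaluate $S=2II^g/(\Delta^2+I^2)$ on the proposal for $f$, with $0/0=0$. Then
\[
  \E[S]=\frac{\dd}{\dd s}\Big|_{s=0}\log\kappa(f+sg),\qquad \E[S^2]\le\frac{4\En(g)}{\En(f)} .
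\]
\end{enumerate}
\end{proposition}

We give the proof in Appendix~\ref{apx:applications}. In contrast with the gradient formula for the relative entropy in~\cite{EVK}, part (b) needs no boundary condition on $Lf$ and no moment of $\tau$.

\subsection{Running Time}

The cost of a trial is proportional to the duration of the proposal. Let $t_*=\sup_{x\in\T}\E_x[\tau]$. This is the time needed to fall from the transition region into \emph{either} set, so it does not involve the waiting time in $A$ or $B$.

\begin{proposition}\label{prop:time}
Let Assumption~\ref{asm:smooth} hold, and suppose that $t_*<\infty$. The expected total duration of all proposals, up to and including the first accepted one, is at most
\[
  \Q[\zeta]+4(\kappa-1)\,t_* .
\]
\end{proposition}

The proof is in Appendix~\ref{apx:applications}. The first term is the mean duration of the output itself. If $\T$ contains deep traps, $t_*$ may be large, and one can instead abandon every trial whose duration exceeds a fixed $t$. By Theorem~\ref{thm:main}, the output then has law $\Q[\,\cdot\mid\zeta\le t]$, which is at distance $\Q[\zeta>t]$ from $\Q$. The expected simulated time per output is at most $\kappa t/\Q[\zeta\le t]$.

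\section{Discrete and Underdamped Dynamics}\label{sec:other}

Simulations use discrete time, and molecular models usually include momenta. We adapt the sampler to each setting.

\subsection{Reversible Markov Chains}

Let $P$ be a Markov kernel on a standard Borel space, reversible with respect to a probability measure $\rho$. Let $A$ and $B$ be disjoint measurable sets such that the chain hits $A\cup B$ almost surely from $\rho$-almost every point. An excursion is now a sequence $(x_0,\dots,x_\zeta)$ with $\zeta\ge1$ that lies in $A\cup B$ exactly at its two ends. The excursion measure $\N$ is the restriction of $\rho(\dd x_0)\prod_kP(x_k,\dd x_{k+1})$ to such sequences. Define $\nu$ and $\Q$ as before, and assume $\nu>0$. A trial function is a measurable $f$ with $f=0$ on $A$, $f=1$ on $B$, and
\[
  \En(f)=\frac12\iint\big(f(y)-f(x)\big)^2\rho(\dd x)P(x,\dd y)<\infty .
\]

The martingale part of $f$ involves $Pf$, which is rarely computable. We avoid it by drawing two candidates for every step and choosing between them. Let $P'(x,\cdot)=P(x,\cdot)$ for $x\notin A\cup B$, and let $P'(x,\cdot)=\delta_x$ for $x\in A\cup B$. Define
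\[
  \mu_f(\dd x,\dd y,\dd y')=D^{-1}\big(f(y)-f(y')\big)^2\rho(\dd x)P(x,\dd y)P'(x,\dd y'),
\]
where $D$ is the normalizing constant.

\begin{algorithm}[One trial for a Markov chain]\label{alg:chain}\leavevmode
\begin{enumerate}
\item Draw $(x,y,y')$ from $\mu_f$.
\item Run the chain $u_0=x,u_1,\dots,u_\sigma$ up to its first visit to $A\cup B$, allowing $\sigma=0$. Draw $u_j'\sim P'(u_j,\cdot)$ independently, and set $M=\sum_{j=1}^\sigma\big(f(u_{j-1})-f(u_j')\big)$.
\item Start at $x$ with the candidates $(y,y')$, and put $\xi=f(y)-f(y')$. With probability
\[
  p=\frac{(M+\xi)^2}{2(M^2+\xi^2)},
\]
move to $y$ and add $\xi$ to $M$. Otherwise, move to $y'$ and subtract $\xi$ from $M$. Use $p=1$ instead if the current state is in $A\cup B$, and $p=1/2$ if $M=\xi=0$. If the new state is in $A\cup B$, stop. Otherwise, draw two independent candidates from $P$ at the new state and repeat.
\item Join the reversal of $u$ to the path from Step 3. Let $\Delta$ be the increment of $f$ along the result, let $I=\Delta-M$, and finish as in Step 4 of Algorithm~\ref{alg:main}.
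\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:chain}
Algorithm~\ref{alg:chain} terminates almost surely. A trial is accepted with probability
\[
  \frac{2\nu}{D}\ge\frac{\nu}{2\En(f)},
\]
and, given acceptance, the returned path has exactly the law $\Q$.
\end{theorem}

The proof is in Appendix~\ref{apx:other}. Apart from Step 1, the algorithm only evaluates $f$ and simulates steps of the original chain. The next result, proved in the same appendix, shows that a number of trials proportional to $\kappa=\En(f)/\nu$ cannot be avoided in general.

\begin{proposition}\label{prop:lower}
For each $n$, there is a family of reversible chains with common $\rho$, $A$, $B$, and $f$, all having $\kappa=3n$, with the following property. Suppose that an algorithm accesses the chain through at most $k$ queries, each a sample from $\mu_f$ or a row of $P$. If its output is within total variation distance $1/2$ of $\Q$ for every chain in the family, then $k\ge\kappa/6-1$.
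\end{proposition}

\subsection{The Underdamped Langevin Dynamics}

For a friction $\gamma>0$, consider
\begin{equation}\label{eq:underdamped}
  \dd x_t=v_t\,\dd t,\qquad \dd v_t=-\nabla U(x_t)\,\dd t-\gamma v_t\,\dd t+\sqrt{2\gamma\eps}\,\dd W_t .
\end{equation}
We assume that this process is nonexplosive and ergodic for $\pi=\rho\otimes\mathcal N(0,\eps\,\mathrm{Id})$. Its stationary law is invariant under time reversal combined with $v\mapsto-v$, and reversal of a path now includes this change of sign. Let $\nu_\gamma$ and $\Q_\gamma$ be the rate and the law of the excursions from $A\times\Real^d$ to $B\times\Real^d$. We use the same trial functions as before, depending on position only, and we change Algorithm~\ref{alg:main} as follows.
\begin{enumerate}
\item Draw $x\sim\mu_f$ and, independently, $v\sim\mathcal N(0,\eps\,\mathrm{Id})$.
\item Solve~\eqref{eq:underdamped} from $(x,-v)$, and set $m=2(f(x)-f(x_\sigma))+\sqrt{2\eps/\gamma}\int_0^\sigma\nabla f(x_t)\cdot\dd W_t$.
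\item Solve~\eqref{eq:underdamped} from $(x,v)$ with noise $W'$ and the additional force $4\eps\nabla f(x_t)/M_t$, where $M_0=m$ and
\[
  \dd M_t=\frac{4\eps}{\gamma M_t}|\nabla f(x_t)|^2\,\dd t+\sqrt{2\eps/\gamma}\;\nabla f(x_t)\cdot\dd W'_t .
\]
\end{enumerate}
Step 4 is unchanged.

\begin{theorem}\label{thm:underdamped}
For every $\gamma>0$, the modified algorithm terminates almost surely and accepts with probability exactly $\gamma\nu_\gamma/\En(f)$. Given acceptance, the returned path has exactly the law $\Q_\gamma$.
\end{theorem}

See Appendix~\ref{apx:other} for the proof. A committor trained for the overdamped dynamics thus gives exact underdamped trajectories. Compared with the overdamped case, the acceptance probability is multiplied by $\gamma\nu_\gamma/\nu$, which is small at low friction. The implied bound $\nu_\gamma\le\En(f)/\gamma$ is in the spirit of the nonreversible Dirichlet principle of~\cite{GL}.

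\section{A One-Dimensional Trial Function for a High-Dimensional System}\label{sec:example}

We give a class of systems for which the number of trials is bounded independently of the dimension, the temperature, and the barrier height. Write $x=(z,y)\in\Real\times\Real^{d-1}$, and let $A=\{z\le\alpha\}$ and $B=\{z\ge\beta\}$, where $\alpha<\beta$. Define
\[
  w(z)=\int e^{-U(z,y)/\eps}\,\dd y,\qquad \rho_z(\dd y)=\frac{e^{-U(z,y)/\eps}}{w(z)}\,\dd y,\qquad
  f(z)=\frac{\int_\alpha^zw^{-1}}{\int_\alpha^\beta w^{-1}}
\]
for $z\in[\alpha,\beta]$. Thus $f$ is the committor of the free energy profile $-\eps\log w$. The hypotheses below are of the kind used by Legoll and Leli\`evre~\cite{LL} to study effective dynamics, and the estimate is a standard two-scale argument. Theorem~\ref{thm:main} converts it into a bound on the cost of exact sampling.

\begin{proposition}\label{prop:example}
Suppose that $\operatorname{Hess}_yU\ge\lambda\,\mathrm{Id}$ with $\lambda>0$, and that $|\nabla_y\partial_zU|\le K$, on $[\alpha,\beta]\times\Real^{d-1}$. Then Algorithm~\ref{alg:main} with this $f$ accepts with probability at least $\lambda^2/(\lambda^2+K^2)$.
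\end{proposition}

\begin{proof}
The hypotheses give Gaussian bounds on $e^{-U/\eps}$ and its $z$-derivative, uniformly in $z\in[\alpha,\beta]$. Hence $w$ is $C^1$, and $f$ extends to a trial function with $\En(f)=\eps/(Z\int_\alpha^\beta w^{-1})$. The average $\bar q(z)=\rho_z[q]$ is absolutely continuous, and
\[
  \bar q'(z)=\rho_z[\partial_zq]-\eps^{-1}\operatorname{cov}_{\rho_z}(q,\partial_zU).
\]
The Brascamp--Lieb inequality~\cite{BL} gives $\operatorname{var}_{\rho_z}(g)\le(\eps/\lambda)\,\rho_z[|\nabla_yg|^2]$. Applying it to $q$ and to $\partial_zU$, and using the Cauchy--Schwarz inequality, we obtain
\[
  |\bar q'|\le\rho_z[|\partial_zq|^2]^{1/2}+\frac K\lambda\,\rho_z[|\nabla_yq|^2]^{1/2}
  \le\Big(1+\frac{K^2}{\lambda^2}\Big)^{1/2}\rho_z[|\nabla q|^2]^{1/2}.
\]
Therefore,
\[
  1=\Big(\int_\alpha^\beta\bar q'\Big)^2\le\int_\alpha^\beta w^{-1}\int_\alpha^\beta(\bar q')^2w
  \le\Big(1+\frac{K^2}{\lambda^2}\Big)\frac{\En(q)}{\En(f)} .
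\]
Since $\En(q)=\nu$, the claim follows from Theorem~\ref{thm:main}.
\end{proof}

The free energy profile is arbitrary, and $K/\lambda$ need not be small. Here $\mu_f$ is proportional to $w(z)^{-1}\dd z\,\rho_z(\dd y)$. Given the profile, Step 1 therefore requires one sample on an interval and one sample from a strongly log-concave distribution.

The two-dimensional model of~\cite{EVK} belongs to this class, with $\lambda=2$ and $K=2.53$. Fewer than $2.61$ trials per exact reactive trajectory suffice on average, at every temperature and without training. For the committor trained in that paper, the reported Ritz value is $0.06624$, against $0.06612$ for a finite element reference solution. These values correspond to an acceptance probability of about $0.998$.

\begin{remark}[Low Temperature]
Sharp upper bounds on rates, such as those in the proof of the Eyring--Kramers formula~\cite{BEGK}, come from explicit test functions concentrated near saddle points. By Theorem~\ref{thm:main}, any family of trial functions with $\En(f_\eps)=(1+o(1))\,\nu$ as $\eps\to0$ gives an exact sampler whose acceptance probability tends to one. By Corollary~\ref{cor:rate}, it also gives a rate estimator with vanishing relative variance.
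\end{remark}

\section{Conclusion}

The ratio of the variational bound $\En(f)$ to the true rate is exactly the mean number of trials needed to draw a reactive trajectory with Algorithm~\ref{alg:main}. The error of an approximate committor therefore affects the cost of sampling but not the distribution of the samples, and counting rejections measures that error. Given a trial function of moderate energy, computing reactive trajectories and rates reduces to equilibrium sampling and simulation of the dynamics outside $A\cup B$.

Several questions remain. We have used a time-reversal symmetry, which general driven systems lack. At low friction, trial functions that depend on the velocity should be more efficient than ours. Finally, the method has yet to be tested on molecular systems, where the sampling of $\mu_f$ is likely to be the main difficulty.

\appendix

\section{Proofs of Results in Section~\ref{sec:sampler}}\label{apx:sampler}

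\begin{proof}[Proof of Lemma~\ref{lem:prelim}]
Let $k$ be a probability density on $(0,\infty)$. By~\eqref{eq:campbell} and the independence of $X^-$ and $X^+$,
\begin{equation}\label{eq:k}
  \int_\T\E_x[k(\tau)]\,\E_x[V_\tau]\,\rho(\dd x)=\N\Big[\int_0^\zeta k(s)(V_\zeta-V_s)\,\dd s\Big]\le\N[V_\zeta]=2\En(f).
\end{equation}
For $k(s)=e^{-s}$, the first factor in the integrand is positive almost everywhere. This proves (a).

For $x$ as in (a), the stopped process $M_{t\wedge\tau}$ is an $L^2$-bounded martingale, so $\E_x[M_\tau^2]=\E_x[V_\tau]$. Using~\eqref{eq:campbell} again, we deduce from~\eqref{eq:k} that
\[
  \N\Big[\int_0^\zeta k(s)(M_\zeta-M_s)^2\,\dd s\Big]\le2\En(f).
\]
Take $k=n\one_{(0,1/n)}$. The inner integral tends to $M_\zeta^2$ as $n\to\infty$, because $M$ is continuous and $M_0=0$. Fatou's lemma proves (b).

By the occupation times formula~\cite[Chapter~VI]{RY}, for each fixed $c\in\Real$ we have $\int_0^\tau\one_{\{M_t=c\}}\,\dd V_t=0$ almost surely under $\Prob_x$. Apply~\eqref{eq:campbell} to $F(\omega,r)=\int_r^\zeta\one_{\{M_s=0\}}\,\dd V_s$. Conditionally on $X^-$, the random variable on the right side is an integral of this form along $X^+$, so it vanishes. Thus, for $\N$-almost every $\omega$, we have $F(\omega,r)=0$ for almost every $r$. Letting $r\downarrow0$ proves (c).
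\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
The coefficients of~\eqref{eq:biased} are locally Lipschitz on $\{M\ne0\}$. There is therefore a unique solution until it explodes or $M$ reaches zero. Under $\Prob_x$, and before the first zero of $M$, It\^o's formula gives
\[
  G_t:=\Big(\frac{M_t}{m}\Big)^2\exp\Big(-\int_0^t\frac{\dd V_s}{M_s^2}\Big)
  =\exp\Big(\int_0^t\frac{2}{M_s}\,\dd M_s-\frac12\int_0^t\frac{4}{M_s^2}\,\dd V_s\Big).
\]
For large $n$, let $T_n$ be the first time at which $t\ge n$, or the path leaves the ball of radius $n$, or $|M_t|\notin(1/n,n)$. Before $T_n$, the integrand $2\sqrt{2\eps}\,\nabla f/M$ of the stochastic exponential is bounded. By Girsanov's theorem~\cite[Chapter~VIII]{RY}, we have $\E_x[G_{\tau\wedge T_n}]=1$, and weighting by $G_{\tau\wedge T_n}$ adds the drift $4\eps\nabla f/M$ up to time $\tau\wedge T_n$. By uniqueness, for every functional $F\ge0$ of the stopped path,
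\[
  \E[F(Y);\,\tau<T_n]=\E_x[F(X)\,G_\tau;\,\tau<T_n].
\]
By monotone convergence, the law of $Y$ on the event $\bigcup_n\{\tau<T_n\}$ has density $G$. It remains to show that $\E_x[G]=1$.

If $M$ has no zero in $[0,\tau]$, then $G_{\tau\wedge T_n}=G$ for large $n$. Otherwise, for large $n$, we have $T_n<\tau$ and $|M_{T_n}|=1/n$, so $G_{\tau\wedge T_n}\le(nm)^{-2}\to0=G$. Moreover, $G_{\tau\wedge T_n}\le m^{-2}\sup_{t\le\tau}M_t^2$, which is integrable by Doob's inequality because $\E_x[V_\tau]<\infty$. Dominated convergence gives $\E_x[G]=1$.
\end{proof}

\begin{remark}\label{rem:q}
Let Assumption~\ref{asm:smooth} hold, and take $f=q$. Then $M$ is bounded, so the conclusion of Lemma~\ref{lem:prelim}(a) holds without knowing that $\En(q)<\infty$. The proof of Lemma~\ref{lem:prelim}(c) does not use finiteness of the energy either. The unnormalized identity~\eqref{eq:mixture} with $F=1$, together with~\eqref{eq:telescoping}, gives $2\En(q)\le\N[\Delta^2]=2\nu$. Hence $q$ is a trial function, and~\eqref{eq:pythagoras} gives $\En(q)=\nu$.
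\end{remark}

\section{Proofs of Results in Section~\ref{sec:applications}}\label{apx:applications}

\begin{proof}[Proof of Proposition~\ref{prop:training}]
For (a), let $C$ be a set of paths, and let $H$ be an event determined by the first $k-1$ returned paths. Given the first $n-1$ trials and the acceptance of trial $n$, the returned path has law $\Q$. Summing over the index $n$ of the $k$th acceptance gives
\[
  \Prob[H,\ k\text{th path}\in C]=\Q[C]\sum_n\Prob[H,\ k\text{th acceptance at trial }n]=\Q[C]\,\Prob[H].
\]

For (b), \eqref{eq:isometry} gives $\N[(I^g)^2]=2\En(g)$. By~\eqref{eq:pythagoras}, $\En(f+sg)=\nu+\frac12\N[(I+sI^g)^2]$, so the derivative in question is $\N[II^g]/\En(f)$. The variable $S$ is invariant under reversal, and~\eqref{eq:symmetric} yields
\[
  \E[S^2]=\frac{2}{\En(f)}\,\N\Big[\frac{I^2(I^g)^2}{\Delta^2+I^2}\Big]\le\frac{4\En(g)}{\En(f)},
  \qquad \E[S]=\frac{\N[II^g]}{\En(f)} .\qedhere
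\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
By Wald's identity and~\eqref{eq:symmetric}, the expected total duration is
\begin{equation}\label{eq:wald}
  \kappa\,\E[\zeta]=\frac{\N[(\Delta^2+I^2)\zeta]}{2\nu}=\Q[\zeta]+\frac{\N[I^2\zeta]}{2\nu} .
\end{equation}
Let $e=f-q$, and let $M^e$ and $V^e$ be the functionals associated with $e$. Then $M^e_\zeta=-I$. Since $e$ vanishes on $\partial A\cup\partial B$, \eqref{eq:reversal} gives
\[
  M^e_\zeta(X^-\oplus X^+)=2e(x)+M^e_{\tau^-}(X^-)+M^e_{\tau^+}(X^+).
\]
For almost every $x$, the last two terms are independent and centered, each with variance $\E_x[V^e_\tau]$. By~\eqref{eq:campbell},
\[
  \N[I^2\zeta]=4\int_\T e^2\,\dd\rho+2\int_\T\E_x[V^e_\tau]\,\rho(\dd x).
\]
Put $\theta(x)=\E_x[\tau]$. Two more applications of~\eqref{eq:campbell} show that
\[
  \int_\T\E_x[V^e_\tau]\,\rho(\dd x)=\N\Big[\int_0^\zeta(V^e_\zeta-V^e_s)\,\dd s\Big]
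  =\N\Big[\int_0^\zeta s\,\dd V^e_s\Big]=2\eps\int_\T\theta|\nabla e|^2\,\dd\rho\le2t_*\En(e).
\]

The function $\theta$ is smooth and positive in $\T$, and $L\theta=-1$. For Lipschitz $u$ with compact support in $\T$, integration by parts gives
\[
  \frac1{t_*}\int u^2\,\dd\rho\le\int\frac{u^2}{\theta}(-L\theta)\,\dd\rho
  =\eps\int\Big(2\frac u\theta\nabla u\cdot\nabla\theta-\frac{u^2}{\theta^2}|\nabla\theta|^2\Big)\dd\rho\le\En(u).
\]
Apply this on $\T$ to $u=\chi_R\min\{(|e|-\delta)_+,1/\delta\}$, where $0\le\chi_R\le1$ is a compactly supported cutoff equal to one on the ball of radius $R$, with $|\nabla\chi_R|\le1/R$. Letting $R\to\infty$ and then $\delta\to0$ gives $\int_\T e^2\,\dd\rho\le t_*\En(e)$. Therefore, $\N[I^2\zeta]\le8t_*\En(e)=8t_*(\kappa-1)\nu$, and the claim follows from~\eqref{eq:wald}.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:other}}\label{apx:other}

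\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Attach to each state $x_k$ of an excursion an independent mark $x_k'\sim P'(x_k,\cdot)$, and write $\N$ also for the resulting finite measure on marked excursions. By detailed balance, $\N$ is invariant under reversal, with each mark staying attached to its state. Define
\[
  \xi_k=f(x_{k+1})-f(x_k'),\qquad M_n=\sum_{k<n}\xi_k,\qquad I=\sum_{k=1}^{\zeta-1}\big(f(x_k')-f(x_k)\big).
\]
Since $x_0'=x_0$, we have $M_\zeta=\Delta-I$, and~\eqref{eq:reversal} holds. In Algorithm~\ref{alg:chain}, regard the points $u_j'$ and the unused candidates as marks. The variable $M$ in the algorithm is then $M_n$ along the proposal.

Suppose first that we always move to the first candidate. Applying detailed balance to the $k$ steps before the starting point shows that the unnormalized law of the marked proposal and the index $k$ of its starting point is $\xi_k^2\one_{\{k<\zeta\}}\N$. Both segments terminate almost surely in this case, so
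\[
  \N\Big[\sum_{k<\zeta}\xi_k^2\Big]=D .
\]
For $x\notin A\cup B$, the mean of $(f(y)-f(y'))^2$ is twice the variance of $f$ under $P(x,\cdot)$. It is therefore at most twice the mean of $(f(y)-f(x))^2$. It follows that $D\le4\En(f)$. For $k\ge1$, the variables $\xi_k\one_{\{k<\zeta\}}$ are martingale differences under $\N$, because $x_{k+1}$ and $x_k'$ are conditionally independent with the same law. By orthogonality, $\N[M_\zeta^2]=D$. By symmetry under reversal, $D=\N[\Delta^2+I^2]\ge2\nu>0$.

Now use the selection rule of Step 3. At a state outside $A\cup B$, the law of the two candidates is symmetric under their exchange. This is also true of the first pair, which is weighted by $\xi^2$. Since $(M+\xi)^2+(M-\xi)^2=2(M^2+\xi^2)$, the selection at time $j$ multiplies the law of $(x_{j+1},x_j')$ by
\[
  r_j=\frac{M_{j+1}^2}{M_j^2+\xi_j^2},
\]
with $0/0=1$. At time $j=0$ there is no selection, and indeed $r_0=1$. The law of the proposal on the event that it terminates therefore has density $H_\zeta/D$ with respect to $\N$, where
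\[
  H_n=\sum_{k<n}\xi_k^2\prod_{j=k}^{n-1}r_j .
\]
We have $H_0=0$ and $H_{n+1}=(H_n+\xi_n^2)\,r_n$, so $H_n=M_n^2$ by induction. Since $\N[M_\zeta^2]=D$, the proposal terminates almost surely and has the law $M_\zeta^2\N/D$. The first two paragraphs of the proof of Theorem~\ref{thm:main} now apply, with $D$ in place of $2\En(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider the vertices $a,b,u_1,\dots,u_n,v_1,\dots,v_n$, with edges $au_i$ and $v_ib$ for all $i$. For a hidden index $j$, add the edge $u_jv_j$. For each $i\ne j$, add a loop at $u_i$ and a loop at $v_i$. Let the chain follow a uniformly chosen incident edge, counting a loop once. Take $A=\{a\}$, $B=\{b\}$, and $f=1-\one_{\{a\}}$. The invariant distribution does not depend on $j$, and $\rho(a)=1/6$. We find $\En(f)=1/6$ and $\nu=1/(18n)$, so $\kappa=3n$.

Every reactive trajectory has $u_j$ as its second state, so the algorithm must identify $j$ with probability at least $1/2$. Choose $j$ uniformly, and compare with the chain that has loops for every index. The rows at $a$ and $b$ are the same for both chains. Every other row, and every sample from $\mu_f$, involves exactly one index $i$. The answers for the two chains can be coupled to agree until an answer involves $j$. For the comparison chain, the $k$ answers and the second state of the output involve at most $k+1$ indices, which are independent of $j$. The probability of identifying $j$ is therefore at most $(k+1)/n$. Hence $k\ge n/2-1$.
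\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:underdamped}]
Lemma~\ref{lem:campbell} holds with the same proof if $\rho$ is replaced by $\pi$, the path $X^+$ starts at $(x,v)$, and the path $X^-$ starts at $(x,-v)$. For a path in phase space, define
\[
  I_t=\frac1\gamma\int_0^t\big(v_s\cdot\operatorname{Hess}f(x_s)\,v_s-\nabla U(x_s)\cdot\nabla f(x_s)\big)\,\dd s
  -\frac1\gamma\big(v_t\cdot\nabla f(x_t)-v_0\cdot\nabla f(x_0)\big)
\]
and $M_t=f(x_t)-f(x_0)-I_t$. Along a solution of~\eqref{eq:underdamped}, the path $t\mapsto\nabla f(x_t)$ is $C^1$, and the product rule gives
\[
  \dd M_t=\sqrt{2\eps/\gamma}\;\nabla f(x_t)\cdot\dd W_t .
\]
Thus $M$ is a continuous additive functional and a local martingale. Its quadratic variation is $V_t=(2\eps/\gamma)\int_0^t|\nabla f(x_s)|^2\,\dd s$, and $\N[V_\zeta]=2\En(f)/\gamma$.

Reversal, including $v\mapsto-v$, preserves both the integral and the boundary term in $I=I_\zeta$. Hence~\eqref{eq:reversal} holds, and $m$ in Step 2 is again the value of $M$ at the starting point. The stochastic exponential of $\int(2/M)\,\dd M$ adds the force
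\[
  \sqrt{2\gamma\eps}\cdot\frac2M\sqrt{2\eps/\gamma}\;\nabla f=\frac{4\eps}{M}\nabla f
\]
to the equation for $v$. This gives the system in Step 3, which is locally Lipschitz on $\{M\ne0\}$.

These are the only properties of the dynamics used in Lemmas~\ref{lem:prelim} and~\ref{lem:girsanov}, Proposition~\ref{prop:proposal}, and the first two paragraphs of the proof of Theorem~\ref{thm:main}. Those arguments therefore apply with $\En(f)/\gamma$ in place of $\En(f)$, which proves the theorem.
\end{proof}

\end{document}
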